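# Minimal hypertori of every dimension in Gaussian space, with applications to ellipsoids and spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for every $m$, the torus $T^m$ is an embedded minimal hypersurface of $\mathbb R^{m+1}$ endowed with a suitable Gaussian weight. We deduce that $T^m\times S^N$ embeds minimally in an ellipsoid for all large $N$, and that $T^m$ times a product of spheres embeds minimally in spheres whose metric is arbitrarily $C^2$-close to the round one. In exactly round spheres we obtain minimal hypersurfaces that are products of arbitrarily many spheres.

## 1. Introduction

By Lawson's theorem [13], every closed orientable surface embeds minimally in the round sphere $\mathbb S^3$. In higher dimensions the corresponding question is open even for the hypertorus $T^m=S^1\times\dots\times S^1$. Carlotto and Schulz [3] embedded $T^3$ minimally in $\mathbb S^4$, carried out the construction of $T^4$ in $\mathbb S^5$ suggested by Hsiang and Hsiang [6], and asked what happens for $m>4$.

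Many new topological types have been found since. Among them are $S^p\times S^q\times S^1$ [4], products $P\times S^1$ with $P$ isoparametric and various sphere bundles [5, 12], circle bundles over surfaces [19], and connected sums of copies of $S^1\times S^{m-1}$ [9, 11]. To our knowledge, however, no known example is a product of more than four spheres, or has a free abelian fundamental group of rank greater than four. The difficulty is structural. A symmetry group of a large hypertorus has orbits of large codimension, so the problem does not reduce to an ODE, and min-max methods lose control of the topology.

We introduce a construction that adds one circle factor at a time and needs no continuous symmetry. It takes place in Euclidean space with a Gaussian weight, which is what the orbit spaces of equivariant geometry look like when the orbits have large dimension.

**Theorem 1.1.** *For every $m\ge1$ there exist $a_1,\dots,a_{m+1}>0$ and an embedded hypersurface $\Sigma\subset\mathbb R^{m+1}$, diffeomorphic to $T^m$, which is a critical point of*
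$$\int_\Sigma \exp\Big(-\tfrac12\sum_i a_ix_i^2\Big).$$

When all the $a_i$ agree, this is the problem of self-shrinking hypertori, studied by Angenent [1] and McGrath [16]. In our examples the $a_i$ are very different from one another. Theorem 1.1 and its proof have two consequences for unweighted minimal hypersurfaces.

**Theorem 1.2.** *For every $m\geq1$, with $a_i$ as above and for all sufficiently large $N$, there is a minimal embedding of $T^m\times S^N$ as a hypersurface of the ellipsoid*
$$\Big\{(x,y)\in\mathbb R^{m+1}\times\mathbb R^{N+1}:\ \sum_i a_ix_i^2+|y|^2=1\Big\}.$$

**Theorem 1.3.** *Let $m,N\ge1$ and $\eta>0$. There exist a product $B$ of spheres of dimension at least $N$ and a smooth function $v$ on $\mathbb S^{n+1}$, where $n=m+\dim B$, such that $\|v\|_{C^2}<\eta$ and $T^m\times B$ embeds minimally in $(\mathbb S^{n+1},e^{2v}g_{\rm round})$.*

Here and below the $C^2$ norm is the largest of the suprema of the function, of its gradient and of the operator norm of its Hessian. Thus the sectional curvatures in Theorem 1.3 are as close to $1$ as we wish. In particular, no curvature pinching prevents a free abelian group of any rank from being the fundamental group of an embedded minimal hypersurface of a sphere.

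For the round metric itself we prove the following, by a much simpler argument. The case $k=3$, $n_1=n_2=n_3$ is the one considered in [6].

**Theorem 1.4.** *For every $k\ge3$ there is $N(k)$ such that, whenever $n_1,\dots,n_k\ge N(k)$, the product $S^{n_1}\times\dots\times S^{n_k}\times S^{k-2}$ embeds minimally in the round sphere $\mathbb S^{n_1+\dots+n_k+k-1}$.*

These results fall short of the original question. We do not construct a minimal $T^m$ in the round $\mathbb S^{m+1}$ for any $m\ge5$, and we cannot take $v=0$ in Theorem 1.3 (see Remark 5.2).

Let us describe the method. Given a closed weighted minimal hypersurface $M$, we add a coordinate $y$ in which the weight is very concentrated. We take two copies of a narrow strip $M\times\{|y|\le y_0\}$, extremely close to each other, and join them along both edges by folds modelled on the grim reaper. The tension of the folds balances the instability of $M$, and the result is a copy of $M\times S^1$. The folds are themselves unstable, and their instability resonates with the high frequencies of $M$. We therefore solve the equation to arbitrarily high order and then choose the weight so as to avoid the resonances.

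Several of these ideas come from elsewhere. The two-sheeted configuration is a doubling in the sense of Kapouleas [8], with folds in place of catenoidal necks. Thin pancakes with grim reaper rims appear among ancient mean curvature flows [2]. The treatment of resonances follows Malchiodi and Montenegro [15] and Mahmoudi, Mazzeo and Pacard [14]. That spheres of large dimension look Gaussian is classical, and large-dimensional limits are used geometrically in [17, §6] and [18].

## 2. Setup and preliminaries

A hypersurface with unit normal $\nu$ is *$f$-minimal* if it is critical for $\int e^{-f}$, that is, if $H_f:=H-\langle\nabla f,\nu\rangle=0$, where $H=\operatorname{div}\nu$. Closed hypersurfaces of Euclidean space are oriented by the outer normal. Under a normal variation with speed $\omega$, the function $H_f$ changes to first order by $-J\omega$, where
$$J=\Delta_f+V,\qquad \Delta_f=\Delta-\langle\nabla f,\nabla\,\cdot\,\rangle,\qquad V=|A|^2+\nabla^2f(\nu,\nu).$$

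We use the reduction principle of Hsiang and Lawson [7]. Suppose a compact group acts isometrically. Then a hypersurface in the principal part of the orbit space lifts to a minimal hypersurface if and only if it is $f$-minimal in the orbital metric, with $e^{-f}$ the volume of the orbits. If the ambient space carries an invariant weight, the two weights are multiplied.

A function on $\mathbb R^{d+1}$, or a subset of it, is called *symmetric* if it is invariant under all coordinate reflections. We call a pair $(f,M)$ *admissible* if:

- $f$ is smooth and symmetric, with $\nabla^2 f>0$;
- $M$ is a closed, connected, embedded, symmetric $f$-minimal hypersurface;
- $J$ has no kernel among symmetric functions.

For instance, the unit circle with $f=|x|^2/2$ is admissible, since $J=\partial_\theta^2+2$.

**Lemma 2.1** (Persistence). *Let $(f,M)$ be admissible. If a symmetric metric and a symmetric function $\tilde f$ are sufficiently $C^\infty$-close, near $M$, to the Euclidean metric and to $f$, then a small normal graph over $M$ is $\tilde f$-minimal in that metric. The symmetry assumptions can be dropped if $J$ has no kernel at all.*

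*Proof.* The operator $J$ is an isomorphism from $C^{2,\alpha}$ to $C^{0,\alpha}$ on the relevant class of functions, so the implicit function theorem applies. ∎

The next two sections are devoted to the following inductive step.

**Proposition 2.2.** *Let $(f,M)$ be admissible in $\mathbb R^{d+1}$, and set $f_\varepsilon(x,y)=f(x)+y^2/(2\varepsilon^2)$ on $\mathbb R^{d+2}$.*

1. *There are arbitrarily small $\varepsilon>0$ for which there is an admissible pair $(f_\varepsilon,\Sigma)$ with $\Sigma\cong M\times S^1$.*
2. *Given $\eta>0$, for every sufficiently small $\varepsilon$ there is an admissible pair $(\tilde f,\Sigma)$ with $\Sigma\cong M\times S^1$ and $\|\tilde f-f_\varepsilon\|_{C^2}<\eta$.*

Theorem 1.1 follows by applying part (1) $m-1$ times, starting from the unit circle.

## 3. The profile curves

Consider the $(s,z)$-plane with weight $w=e^{-z^2/2}$. A curve with normal $n=(n_s,n_z)$ and curvature $\kappa$ has weighted curvature $\kappa-zn_z$. Put
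$$E(z)=e^{z^2/2}\int_0^ze^{-\zeta^2/2}\,d\zeta,\qquad\text{so that}\qquad E'=zE+1.$$
For large $R$ let $h=1/E(R)\asymp e^{-R^2/2}$. Denoting by a prime the derivative in the arclength $\ell$, we solve
$$s'=-\sin\alpha,\qquad z'=\cos\alpha,\qquad \alpha'=\kappa=h+z\sin\alpha,\qquad z(0)=\alpha(0)=0. \tag{3.1}$$
Then $\sin\alpha=hE(z)$, so $\alpha$ reaches $\pi/2$ when $z=R$, at some time $\ell_R$. We translate this arc so that it runs from a point $(\varphi,0)$ to $(0,R)$, and reflect it across both axes. The result is a smooth, strictly convex closed curve $\gamma$ of constant weighted curvature $h$. On its first quarter $n=(\cos\alpha,\sin\alpha)$.

We parametrise $\gamma$ proportionally to arclength by $\sigma\in\mathbb R/4\mathbb Z$, with $\gamma(0)=(\varphi,0)$. The *tips* $(0,\pm R)$ correspond to $\sigma=\pm1$. The two arcs where $|n_z|\le\frac12$ are the *sheets*, and the remaining two arcs are the *folds*. A function on $\gamma$ is *even* if it is invariant under $z\mapsto-z$.

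Set $\varrho=he^{z^2/2}$. Then
$$n_z=\varrho\int_0^ze^{-\zeta^2/2}\,d\zeta,\qquad h\le\varrho\le1,\qquad \varrho\ge\tfrac13\ \text{ on the folds}.$$
In this section a function of $(R,\sigma)$ is called $O^*(X)$ if it and each of its derivatives are bounded by $CR^CX$, where $C$ depends on the order of the derivative.

**Lemma 3.1** (Shape of the curves). *For large $R$ the following hold.*

1. *$\varphi\asymp R^{-1}$, $-d\varphi/dR\asymp R^{-2}$ and $R\le\ell_R\le R+1$. Hence $\varphi$ can replace $R$ as a parameter, and $h'(\varphi):=dh/d\varphi\asymp R^3h$.*
2. *The coordinates of $\gamma$ and $n$ are $O^*(1)$, with either parameter.*
3. *Let $\xi=\langle\partial_\varphi\gamma,n\rangle$. Then $n_z$, $\kappa$ and $\xi-1$ are $O^*(\varrho)$. On the two halves of $\gamma$ one has $n_s=\pm1+O^*(\varrho)$, and the sheets are graphs $s=\pm\varphi+O^*(\varrho)$.*

*Proof.* On the first quarter, $\sin\alpha/\kappa=(z+1/E(z))^{-1}$. This quantity is at most $2$ everywhere, at most $2/R$ where $z\ge R/2$, and at least $1/(R+1)$ where $\alpha\ge\pi/6$. Where $z\le R/2$ we have $\alpha\le Ce^{-3R^2/8}$. Therefore
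$$\varphi=\int_0^{\pi/2}\frac{\sin\alpha}{\kappa}\,d\alpha\asymp R^{-1},$$
and $R\le \ell_R\le R+\varphi$. At fixed $\alpha$ we compute $\partial_Rh=-(R+h)h$ and $\partial_Rz=(R+h)\sin\alpha/\kappa$. It follows that
$$-\frac{d\varphi}{dR}=(R+h)\left[\int_0^{\pi/2}\Big(\frac{\sin\alpha}{\kappa}\Big)^3d\alpha-h\int_0^{\ell_R}\frac{\sin\alpha}{\kappa}\,d\ell\right]\asymp R^{-2}.$$
This proves (1).

For (2), follow the arc backwards from the tip, with $\tau=\ell_R-\ell$ and initial data $(z,\alpha)=(R,\pi/2)$. The linearisation of (3.1) is
$$\partial_\tau\delta z=\sin\alpha\,\delta\alpha,\qquad \partial_\tau\delta\alpha=-\sin\alpha\,\delta z-z\cos\alpha\,\delta\alpha,$$
and it does not increase $\delta z^2+\delta\alpha^2$. Each derivative $\partial_R^j(z,\alpha)$ solves this system with a source term that is polynomial in $z$, $\sin\alpha$, $\cos\alpha$, derivatives of $h$, and derivatives of $(z,\alpha)$ of lower order. By induction, all these derivatives are bounded by powers of $R$. The same holds for $\ell_R$, because $\partial_\tau z=-1$ at $z=0$, and for $s=\int_0^\tau\sin\alpha$. Derivatives in $\sigma$ are controlled by (3.1), and (1) allows us to pass from $R$ to $\varphi$.

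Part (3) follows for $n_z$ and $\kappa=h+zn_z$ from the formula for $n_z$. The other claims are immediate on the folds, where $\varrho\ge\frac13$. On the sheets they follow from $|s|=\varphi-\int_0^{|z|}\tan\alpha\,dz$ and the monotonicity of $\varrho$ in $|z|$. ∎

Inner products and norms on $\gamma$ refer to the measure $w\,d\ell$. Since $\varrho w=h$ and $\varrho\le1$,
$$\|\varrho\|_{L^1}=O^*(h),\qquad\|\varrho\|_{L^2}^2=O^*(h),\qquad \|1\|^2_{L^2}=2\sqrt{2\pi}+O^*(h). \tag{3.2}$$
The Jacobi operator of $\gamma$ and its quadratic form are
$$Lu=w^{-1}(wu')'+(\kappa^2+n_z^2)u,\qquad q(u,\tilde u)=-\langle Lu,\tilde u\rangle.$$
Translating $\gamma$ in the two coordinate directions, and varying $\varphi$, gives
$$Ln_s=0,\qquad Ln_z=n_z,\qquad L\xi=-h'(\varphi). \tag{3.3}$$
For an even function $e$, let $\Pi_+e$ and $\Pi_-e$ be its averages over the quarters $\sigma\in[0,1]$ and $\sigma\in[1,2]$, taken with respect to $w\,|dz|$.

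**Lemma 3.2** (Solving along a curve). *If $u$ is smooth, even and zero at the tips, then $\Pi_\pm Lu=0$. Conversely, if $e=O^*(1)$ is even and $\Pi_\pm e=0$, then $Lu=e$ has a smooth even solution $u=O^*(1)$ that vanishes at the tips.*

*Proof.* Suppose $u(\ell_R)=0$. Since $L\cos\alpha=0$, Green's identity on the first quarter reads
$$\int_0^{\ell_R}w\cos\alpha\,Lu\,d\ell=-u'(0),$$
and there is a similar identity on the second quarter. As $\cos\alpha\,d\ell=dz$, the first claim follows.

For the converse, solve $Lu=e$ for $\sigma\in[0,2]$ with $u=u'=0$ at the tip. The same identity shows that $u'=0$ at $\sigma=0$ and $\sigma=2$, so $u$ extends to a smooth even solution. On the first quarter,
$$\big(w\cos^2\alpha\,(u/\cos\alpha)'\big)'=w\cos\alpha\;e.$$
Both $w$ and $\cos\alpha$ decrease there, so
$$|(u/\cos\alpha)'|\le\frac{\ell_R-\ell}{\cos\alpha}\,\sup|e|\le CR\sup|e|.$$
In the last step we used that $\kappa\ge1$ where $\alpha\ge\pi/6$. Hence $|u|\le CR^2\sup|e|$. Integrating the equation for $(wu')'$ from the tip bounds $u'$ by a power of $R$ times $\sup|e|$. The second quarter is treated in the same way. Differentiating the equation in $\sigma$ and $R$ gives the remaining estimates by induction. ∎

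Let $\psi$ be $\chi(z)|n_z|$ normalised in $L^2$, where $\chi$ is a fixed even cutoff that vanishes for $|z|\le1$ and equals $1$ for $|z|\ge2$. The folds have length at least $1/(R+1)$, so $\|\chi n_z\|^2\ge h/(CR)$. By (3.2) and (3.3),
$$\psi=O^*(h^{-1/2}\varrho),\qquad \|\psi\|_{L^1}=O^*(h^{1/2}),\qquad \|L\psi-\psi\|_{L^2}=O^*(h^{1/2}). \tag{3.4}$$

**Lemma 3.3** (The remaining spectrum). *If $v$ is even and orthogonal to $\psi$, $\xi$ and $n_s$, then*
$$q(v,v)\ge (CR^2)^{-1}\big(\|v\|^2+\|v'\|^2\big).$$

*Proof.* On the first quarter, $z\cos\alpha$ is positive in the interior and satisfies
$$L(z\cos\alpha)=-\cos\alpha\,\big(z\cos^2\alpha+3z\sin^2\alpha+3h\sin\alpha\big)\le-z\cos\alpha.$$
Hence $q(u,u)\ge\|u\|^2$ for every even $u$ that vanishes at $\sigma=0,1,2$. So $-L$ has at most three eigenvalues below $1$ on even functions.

By (3.2)–(3.4), the functions $\psi,\xi,n_s$ are almost orthogonal approximate eigenfunctions of $-L$, with eigenvalues $-1,0,0$ and errors $O^*(h^{1/2})$. Their span is therefore $O^*(h^{1/2})$-close to the spectral subspace below $1$. Since $\kappa^2+n_z^2\le CR^2$, we obtain $q(v,v)\ge\frac12\|v\|^2$. Combining this with $q(v,v)\ge\|v'\|^2-CR^2\|v\|^2$ gives the claim. ∎

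## 4. Existence of minimal hypertori in Gaussian space

Fix an admissible pair $(f,M)$, and let $d\mu=e^{-f}dA$ on $M$. Note that $V>0$. All functions on $M$ in this section are symmetric, and all functions on $\gamma$ are even.

Near $M\times\{0\}$ we use the coordinates
$$(p,s,z)\longmapsto\big(p+\varepsilon s\,\nu(p),\ \varepsilon z\big),$$
and we multiply the Euclidean metric by $\varepsilon^{-2}$. It becomes $\varepsilon^{-2}g_{\varepsilon s}+ds^2+dz^2$, where $g_t$ is the metric of the parallel hypersurface at distance $t$ from $M$. The weighted volume element is $\varepsilon^{-d}\,\Theta(p,\varepsilon s)\,w(z)\,d\mu\,ds\,dz$, where
$$\Theta(p,0)=1,\qquad \partial_t\log\Theta=-Vt+O(t^2), \tag{4.1}$$
because $\partial_t\log\Theta$ is the weighted mean curvature of the parallel hypersurface.

From now on $O^*(X)$ means that a function and each of its derivatives in $(p,\sigma,\log\varepsilon)$ are bounded by $C|\log\varepsilon|^CX$. For norms and bilinear forms it simply denotes such a bound.

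### 4.1. Preparation: the distance between the sheets

**Lemma 4.1.** *For small $\varepsilon$ the equation*
$$J\varphi_0=\varepsilon^{-2}h(\varphi_0) \tag{4.2}$$
*has a positive solution $\varphi_0=O^*(1)$ on $M$, depending smoothly on $\varepsilon$. The associated quantities satisfy*
$$R^2\asymp|\log\varepsilon|,\qquad h\asymp\varepsilon^2/R,\qquad\varepsilon^{-2}h'(\varphi_0)\asymp R^2.$$

*Proof.* By Lemma 3.1, $h(\varphi)/\varphi$ increases from $0$ for small $\varphi$. Define constants $\varphi_-\le\varphi_+$ by
$$h(\varphi_-)=\varepsilon^2\varphi_-\min V,\qquad h(\varphi_+)=\varepsilon^2\varphi_+\max V.$$
They are a subsolution and a supersolution of (4.2), so there is a solution between them. The three asymptotic relations hold on all of $[\varphi_-,\varphi_+]$. In particular $\varepsilon^{-2}h'>V+1$ there, so the linearised equation obeys the maximum principle. Hence the solution is unique in this range, symmetric, and smooth in $\varepsilon$. The derivative bounds follow from the maximum principle and Schauder estimates, since $\varepsilon^{-2}h(\varphi)$ and its derivatives in $\varphi$ are bounded by powers of $R$. ∎

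Thus $h$ equals $\varepsilon^2$ up to logarithmic factors, and the notation $O^*$ of Section 3 is consistent with the present one. We will also use that $\varepsilon^2=O^*(\varrho)$.

### 4.2. Approximate solutions

We consider functions $\varphi(p)$, $c(p)$ and $u(p,\sigma)$ such that
$$\varphi=\varphi_0+O^*(\varepsilon),\qquad c=O^*(\varepsilon),\qquad u=O^*(\varepsilon^2),\qquad u(p,\pm1)=0. \tag{4.3}$$
Over each $p\in M$ we place the planar curve $(c(p),0)+\gamma+u(p,\cdot)\,n$, where $\gamma$ is the profile curve with parameter $\varphi(p)$. Since $\gamma$ is convex with $\kappa\le R+1$, these curves are embedded. Their union is an embedded symmetric hypersurface diffeomorphic to $M\times S^1$. Let $\mathcal H$ be its weighted mean curvature.

**Lemma 4.2** (Mean curvature). *We have*
$$\mathcal H=h(\varphi)-Lu+Q(u)+\varepsilon^2\mathcal B. \tag{4.4}$$
*Here $Q$ is at least quadratic in the $2$-jet of $u$, and $\mathcal B$ is a smooth function of the $2$-jets of $\varphi,c,u$. The coefficients of $Q$, the function $\mathcal B$, and their derivatives with respect to these jets are $O^*(1)$. Moreover,*
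$$\Pi_\pm\mathcal H=h(\varphi)-\varepsilon^2J(\varphi\pm c)+O^*(\varepsilon^3), \tag{4.5}$$
*and the remainder obeys the same bound after differentiation with respect to the jets of $\varphi$ and $c$.*

*Proof.* Let $\theta$ be the one-form on $M$ that gives the normal velocity of the planar curves as $p$ varies. The weighted area is
$$\varepsilon^{-d}\int_M\int\Theta(p,\varepsilon s)\,w\,\sqrt{1+\varepsilon^2|\theta|^2_{g_{\varepsilon s}}}\;d\ell\,d\mu.$$
By (4.1), the integrand is $w$ times $1+\varepsilon^2(\text{a smooth function})$. Taking the first variation gives $\mathcal H=\kappa_w+\varepsilon^2\mathcal B$, where $\kappa_w=h(\varphi)-Lu+Q(u)$ is the weighted curvature of the planar curve. The bounds come from Lemma 3.1.

Over the right-hand sheet the hypersurface is a graph $s=U(p,z)$, with $U=c+\varphi+O^*(\varrho)$. With $\Omega=(1+U_z^2+\varepsilon^2|\nabla U|^2)^{1/2}$, its weighted mean curvature is
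$$\mathcal H=-\frac1w\,\partial_z\frac{wU_z}{\Omega}-\frac{\varepsilon^2}{\Theta}\operatorname{div}_\mu\frac{\Theta\nabla U}{\Omega}+\frac1\Theta\,\partial_s\frac{\Theta}{\Omega},$$
evaluated at $s=U$. By (4.1) this gives
$$\mathcal B=-J(\varphi+c)+O^*(\varepsilon+\varrho).$$
On the left-hand sheet the same holds with $-c$ in place of $c$. On the folds these estimates are trivially true, because $\varrho\ge\frac13$. Now (4.5) follows from $\Pi_\pm Lu=0$, $\Pi_\pm\varrho=O^*(\varepsilon^2)$ and $Q(u)=O^*(\varepsilon^4)$. Each of these steps can be differentiated with respect to the jets of $\varphi$ and $c$. ∎

**Lemma 4.3** (Solutions to any order). *For every $k\ge2$ there is a family $(\varphi,c,u)$ satisfying (4.3), smooth in $\varepsilon$, such that $\mathcal H=O^*(\varepsilon^k)$ and $\Pi_\pm\mathcal H=O^*(\varepsilon^{k+1})$.*

*Proof.* For $k=2$ take $(\varphi_0,0,0)$ and use (4.2), (4.4) and (4.5). Assume now that the claim holds for some $k$.

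*Step 1: correcting the curves.* Write $\mathcal H=e+c_1(p)+c_2(p)n_s$ with $\Pi_\pm e=0$. Then $c_1,c_2=O^*(\varepsilon^{k+1})$ and $e=O^*(\varepsilon^k)$. By Lemma 3.2 there is $\delta u=O^*(\varepsilon^k)$, vanishing at the tips, with $L\,\delta u=e$. We replace $u$ by $u+\delta u$. By (4.4), the new mean curvature is
$$c_1+c_2n_s+O^*(\varepsilon^{k+2})=O^*(\varepsilon^{k+1}).$$

*Step 2: correcting the sheets.* With this new $\mathcal H$, solve
$$\big(h'(\varphi_0)-\varepsilon^2J\big)\delta\varphi\mp\varepsilon^2J\,\delta c=-\Pi_\pm\mathcal H.$$
The sum of the two equations determines $\delta\varphi$, by the maximum principle and Lemma 4.1. Their difference determines $\delta c$, because $J$ is invertible on symmetric functions. Both are $O^*(\varepsilon^{k-1})$.

We replace $(\varphi,c)$ by $(\varphi+\delta\varphi,c+\delta c)$ and keep $u$ fixed. By (4.4), $\mathcal H$ changes by $O^*(\varepsilon^{k+1})$. By (4.5), $\Pi_\pm\mathcal H$ becomes $O^*(\varepsilon^{k+2})+O^*(\varepsilon^{2k})=O^*(\varepsilon^{k+2})$. Condition (4.3) is preserved in both steps. ∎

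We denote these hypersurfaces by $\Sigma_\varepsilon$.

*Proof of Proposition 2.2 (2).* Take $k=3$. Let $r$ be the signed distance from $\Sigma_\varepsilon$, measured within each $(s,z)$-plane. It is smooth where $|r|\le|\log\varepsilon|^{-1}$, and its normal derivative on $\Sigma_\varepsilon$ is $\Omega_0=(1+\varepsilon^2|\theta|^2)^{1/2}$. Extend $\mathcal H$ and $\Omega_0$ to be constant along the planar normals, and set
$$\tilde f=f_\varepsilon+\chi_0\big(r|\log\varepsilon|\big)\Big(\frac{r\,\mathcal H}{\Omega_0}+\frac{\tau r^2}{2\Omega_0^2}\Big).$$
Here $\chi_0$ is a cutoff supported in $(-1,1)$ and equal to $1$ near $0$.

Then $\Sigma_\varepsilon$ is $\tilde f$-minimal for every $\tau$. The parameter $\tau$ shifts the Jacobi operator by a constant, so there is no kernel for all $\tau$ outside a discrete set. In the original Euclidean coordinates,
$$\|\tilde f-f_\varepsilon\|_{C^2}=O^*(\varepsilon+|\tau|\varepsilon^{-2}).$$
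For small $\varepsilon$ and suitable $|\tau|\le\varepsilon^3$, the pair $(\tilde f,\Sigma_\varepsilon)$ is therefore as required. ∎

### 4.3. The second variation

Let $\Delta_F+W$ be the Jacobi operator of $\Sigma_\varepsilon$ in the rescaled metric, where $F=f+z^2/2$ and $W=|A|^2+\nabla^2F(\nu_\Sigma,\nu_\Sigma)$. We write
$$\mathcal Q(\omega,\tilde\omega)=\varepsilon^d\int_{\Sigma_\varepsilon}\big(\langle\nabla\omega,\nabla\tilde\omega\rangle-W\omega\tilde\omega\big)e^{-F}dA.$$
Functions on $\Sigma_\varepsilon$ are regarded as functions of $(p,\sigma)$, and primes, norms and $q$ on each fibre refer to the profile curve with parameter $\varphi(p)$. Let $D=d_p+\beta\,\partial_\sigma$, with $\beta=O^*(1)$, denote differentiation along the lifts of vectors of $M$ that are orthogonal to the planar curves. The lift of $X$ has squared length $\varepsilon^{-2}g_{\varepsilon s}(X,X)+\theta(X)^2$. Hence
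$$\varepsilon^de^{-F}dA=(1+O^*(\varepsilon^2))\,w\,d\ell\,d\mu,\qquad |\nabla\omega|^2=(1+O^*(\varepsilon^2))\,\omega'^2+\varepsilon^2(1+O^*(\varepsilon))\,|D\omega|^2.$$

To expand $W$, take an orthonormal frame $e_0,\dots,e_d$ with $e_0$ tangent to the planar curve. Everywhere, $A_{00}=\kappa+O^*(\varepsilon^2)$, the other entries of $A$ are $O^*(\varepsilon)$, and the $z$-component of $\nu_\Sigma$ is $n_z+O^*(\varepsilon^2)$. On the sheets, the graph representation $U=c\pm\varphi+O^*(\varrho)$ gives more precisely
$$A_{0i}=O^*(\varepsilon\varrho),\qquad A_{ij}=\pm\varepsilon A^M_{ij}+O^*(\varepsilon^2+\varepsilon\varrho)\qquad(i,j\ge1),$$
and the contribution of $f$ to $\nabla^2F(\nu_\Sigma,\nu_\Sigma)$ is $\varepsilon^2\nabla^2f(\nu,\nu)+O^*(\varepsilon^3+\varepsilon^2\varrho)$. Since $\kappa,n_z=O^*(\varrho)$, and $\varrho\ge\frac13$ on the folds, we obtain everywhere
$$W=\kappa^2+n_z^2+\varepsilon^2V+O^*(\varepsilon^3+\varepsilon^2\varrho).$$
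Consequently,
$$\mathcal Q(\omega,\tilde\omega)=\int_M\Big(q(\omega,\tilde\omega)+\varepsilon^2\langle D\omega,D\tilde\omega\rangle-\varepsilon^2V\langle\omega,\tilde\omega\rangle\Big)d\mu+\mathcal R(\omega,\tilde\omega), \tag{4.6}$$
where $\mathcal R$ is the integral, with respect to $w\,d\ell\,d\mu$, of
$$O^*(\varepsilon^2)\,\omega'\tilde\omega'+O^*(\varepsilon^3+\varepsilon^2\varrho)\,\omega\tilde\omega+O^*(\varepsilon^3)\,D\omega\cdot D\tilde\omega.$$

Every symmetric function on $\Sigma_\varepsilon$ decomposes uniquely as
$$\omega=a(p)\,\psi+b_1(p)\,\xi+b_2(p)\,n_s+v,$$
with $v$ orthogonal to $\psi,\xi,n_s$ on each fibre. We write $b=(b_1,b_2)$ and define
$$\|\omega\|_\varepsilon^2=\int_M\Big(a^2+\varepsilon^2|da|^2+\varepsilon^2\big(|b|^2+|db|^2\big)+\|v\|^2+\|v'\|^2+\varepsilon^2\|Dv\|^2\Big)d\mu .$$

**Lemma 4.4** (Decoupling). *Up to an error $O^*(\varepsilon)\|\omega\|_\varepsilon\|\tilde\omega\|_\varepsilon$, the form $\mathcal Q(\omega,\tilde\omega)$ is the direct sum of the three forms*
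$$\int_M\big(\varepsilon^2|da|^2-a^2\big)d\mu,$$
$$2\sqrt{2\pi}\,\varepsilon^2\int_M\Big(|db_1|^2+\big(\varepsilon^{-2}h'(\varphi_0)-V\big)b_1^2+|db_2|^2-Vb_2^2\Big)d\mu,$$
$$\mathcal Q(v,v)\ge|\log\varepsilon|^{-C}\|v\|_\varepsilon^2.$$

*Proof.* We use the following consequences of Lemma 3.1 and (3.2)–(3.4).

- The functions $\xi$ and $n_s$ are $O^*(1)$, and their derivatives have $L^2$ norm $O^*(\varepsilon)$.
- We have $\langle\xi,n_s\rangle=0$, while $\|\xi\|^2$, $\|n_s\|^2$ and $\langle1,\xi\rangle$ all equal $2\sqrt{2\pi}+O^*(\varepsilon^2)$.
- The function $\psi$ and its derivatives have $L^2$ norm $O^*(1)$ and $L^1$ norm $O^*(\varepsilon)$.

*The remainder.* On the $b$-block, $\mathcal R$ is $O^*(\varepsilon^3)\|b\|_{H^1}\|\tilde b\|_{H^1}$, by the first item and (3.2). On all other pairs of blocks, both $\mathcal R$ and the term containing $V$ are within the stated error, by Cauchy–Schwarz.

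*The term $q$.* By (3.3) and (3.4),
$$q(n_s,\cdot)=0,\qquad q(\xi,\cdot)=h'(\varphi)\langle1,\cdot\rangle,\qquad q(\psi,\cdot)=-\langle\psi,\cdot\rangle+O^*(\varepsilon)\|\cdot\|. \tag{4.7}$$
Also $h'(\varphi)=h'(\varphi_0)+O^*(\varepsilon^3)=O^*(\varepsilon^2)$. This produces the terms $-a^2$ and $h'(\varphi_0)b_1^2$, and shows that the mixed terms are within the error.

*The term containing $D$.* Expanding $D(a\psi)$, $D(b_1\xi)$ and $D(b_2n_s)$ gives the gradient terms in the statement. The mixed terms between $a$ and $b$ are small because of the $L^1$ bounds for $\psi$ and $D\psi$. For the mixed terms with $v$, differentiate the orthogonality relations in $p$. This shows that $\langle\psi,Dv\rangle$, $\langle\xi,Dv\rangle$ and $\langle n_s,Dv\rangle$ are $O^*(1)(\|v\|+\|v'\|)$, which controls the terms containing $da$ or $db$. The other terms are $\varepsilon^2a\langle D\psi,Dv\rangle$, $\varepsilon^2b_1\langle D\xi,Dv\rangle$ and $\varepsilon^2b_2\langle Dn_s,Dv\rangle$. They are controlled by the $L^2$ bounds above.

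Finally, the lower bound for $\mathcal Q(v,v)$ follows from (4.6) and Lemma 3.3. ∎

### 4.4. Avoiding the resonances

Let $\lambda_1(\varepsilon)\le\lambda_2(\varepsilon)\le\cdots$ be the eigenvalues of $-(\Delta_F+W)$ on symmetric functions. They are locally Lipschitz in $\varepsilon$.

**Lemma 4.5** (Monotonicity). *If $\varepsilon$ is small and $|\lambda_j(\varepsilon)|\le\varepsilon^3$, then both one-sided derivatives of $\lambda_j$ at $\varepsilon$ are at least $1$.*

*Proof.* Let $\omega$ be an eigenfunction with eigenvalue $\lambda$, where $|\lambda|\le\varepsilon^3$. The $L^2$ norm is at most $C\varepsilon^{-1}\|\cdot\|_\varepsilon$, so
$$|\mathI lost the end of that inequality; the proof continues from it:

$$|\mathcal Q(\omega,\tilde\omega)|\le C\varepsilon\|\omega\|_\varepsilon\|\tilde\omega\|_\varepsilon\qquad\text{for all }\tilde\omega.$$
In Lemma 4.4, the form in $v$ is coercive up to logarithmic factors. The form in $b_1$ is coercive by Lemma 4.1, and the form in $b_2$ is nondegenerate because $(f,M)$ is admissible. Testing with suitable $\tilde\omega$ in these blocks shows that the $b$ and $v$ components of $\omega$ have $\|\cdot\|_\varepsilon$-norm $O^*(\varepsilon)\|\omega\|_\varepsilon$. Testing with $a\psi$ then gives
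$$2\varepsilon^2\int_M|da|^2d\mu=(1+O^*(\varepsilon))\|\omega\|_\varepsilon^2,\qquad \|\omega\|_{L^2}=O^*(1)\|\omega\|_\varepsilon. \tag{4.8}$$

We identify the function spaces for nearby values of $\varepsilon$ by keeping $a,b,v$ fixed while $\psi,\xi,n_s$ vary. Let $\mathcal M$ be the weighted $L^2$ form, normalised like $\mathcal Q$, and let a dot denote $\varepsilon\partial_\varepsilon$. By first-order perturbation theory [10], each one-sided value of $\dot\lambda_j$ equals
$$\frac{(\dot{\mathcal Q}-\lambda\dot{\mathcal M})(\omega,\omega)}{\mathcal M(\omega,\omega)}$$
for some eigenfunction $\omega$.

The formulas (4.6) and (4.7) hold for all $\varepsilon$, and their $O^*$ bounds include derivatives in $\log\varepsilon$. Hence $\dot{\mathcal Q}$ is $O^*(1)$ with respect to $\|\cdot\|_\varepsilon$. Since $\|\psi\|=1$ for all $\varepsilon$, its restriction to the $a$-block is $2\varepsilon^2\int|da|^2d\mu$, up to an error $O^*(\varepsilon)$. Also $\lambda\dot{\mathcal M}=O^*(\varepsilon)$ in the same norm. By (4.8), the numerator above is $(1+O^*(\varepsilon))\|\omega\|_\varepsilon^2$. Therefore $\dot\lambda_j\ge|\log\varepsilon|^{-C}\ge\varepsilon$. ∎

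*Proof of Proposition 2.2 (1).* Let $\nabla^0$ be the gradient of a fixed product metric on $M\times\mathbb R/4\mathbb Z$. We have $|\nabla\omega|^2\ge|\log\varepsilon|^{-C}\varepsilon^2|\nabla^0\omega|^2$, $W=O^*(1)$ and $\varepsilon^3\le w\le1$. So, on the span of the eigenfunctions with eigenvalue at most $1$,
$$\int|\nabla^0\omega|^2\,d\sigma\,d\mu\le\varepsilon^{-6}\int\omega^2\,d\sigma\,d\mu.$$
By Weyl's law this span has dimension at most $C\varepsilon^{-3(d+1)}$.

Let $\varepsilon$ range in $[\delta,2\delta]$. By Lemma 4.5, for each $j$ the set where $|\lambda_j|\le\delta^{3d+5}$ is an interval of length at most $2\delta^{3d+5}$. At most $C\delta^{-3(d+1)}$ of these intervals are nonempty, so their total length is $O(\delta^2)$. For every small $\delta$ we can thus choose $\varepsilon\in[\delta,2\delta]$ with $|\lambda_j(\varepsilon)|\ge\delta^{3d+5}$ for all $j$.

The hypersurface $\Sigma_\varepsilon$ has bounded geometry at a scale $|\log\varepsilon|^{-C}$. Its area is at most $\varepsilon^{-d-1}$, and its weight is bounded below by a multiple of $\varepsilon^3$. By Schauder estimates, the inverse of the Jacobi operator, from symmetric $C^{0,\alpha}$ to $C^{2,\alpha}$, therefore has norm at most $\varepsilon^{-K}$. The exponent $K$ depends only on $d$: the order $k$ in Lemma 4.3 affects only the powers of $|\log\varepsilon|$, and how small $\delta$ has to be.

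Choose $k>2K+2$. The normal graph of $\omega$ is weighted minimal if
$$(\Delta_F+W)\omega=\mathcal H+\mathcal N(\omega),$$
where $\mathcal N$ is at least quadratic in the $2$-jet of $\omega$, with coefficients bounded by powers of $|\log\varepsilon|$. The contraction principle gives a symmetric solution with $\|\omega\|_{C^{2,\alpha}}\le\varepsilon^{k-K-1}$, which is smooth by elliptic regularity. Its graph is embedded and diffeomorphic to $M\times S^1$. Its Jacobi operator differs from that of $\Sigma_\varepsilon$ by $O^*(\varepsilon^{k-K-1})=o(\varepsilon^K)$, so it is still invertible on symmetric functions. ∎

This completes the proof of Proposition 2.2, and hence of Theorem 1.1.

## 5. From Gaussian space to ellipsoids and spheres

*Proof of Theorem 1.2.* Let $(f,\Sigma)$ be the admissible pair obtained for Theorem 1.1, so that $f=\frac12\sum a_ix_i^2$. The group $\mathrm O(N+1)$ acts on the variable $y$. On the principal part of the orbit space the metric is $|dx|^2+d\rho^2$, where $\rho=\sqrt{1-2f(x)}$, and the orbit volume is proportional to $\rho^N$.

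Put $X=\sqrt N\,x$ and multiply the metric by $N$. As $N\to\infty$, the metric converges to $|dX|^2$ and the weight $(1-2f(X)/N)^{N/2}$ converges to $e^{-f(X)}$, smoothly on compact sets. Lemma 2.1 gives a weighted minimal torus for all large $N$. Its lift is an embedded minimal $T^m\times S^N$. ∎

To approach the round metric, we need to make the coefficients $a_i$ equal. We say that $f$ is *$\eta$-Gaussian with coefficients $(a_i)$* if $\|f-\frac12\sum a_ix_i^2\|_{C^2}<\eta$.

**Lemma 5.1** (Halving a coefficient). *Let $f$ be $\eta$-Gaussian on $\mathbb R^n$ with coefficients $(a_1,\dots,a_n)$, and let $\Sigma$ be a closed embedded $f$-minimal hypersurface. For all large $K$, the product $\Sigma\times S^K$ embeds as an $\hat f$-minimal hypersurface of $\mathbb R^{n-1}\times\mathbb R^{K+1}$, where $\hat f$ is $\eta$-Gaussian with coefficients $(a_1,\dots,a_{n-1},a_n/2,\dots,a_n/2)$.*

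*Proof.* Write $f=\frac12\sum a_ix_i^2+e$. For $X\in\mathbb R^{K+1}$, set $x_n=|X|-\sqrt{2K/a_n}$. Then
$$\tfrac14a_n|X|^2-K\log|X|=\text{const}+\tfrac12a_nx_n^2+e_K(x_n),$$
where $e_K\to0$ smoothly on compact sets as $K\to\infty$.

Choose a compactly supported cutoff $\chi(x_n)$ that equals $1$ near $\Sigma$ and varies so slowly that $\|\chi e\|_{C^2}<\eta$. Define
$$\hat f=\tfrac12\sum_{i<n}a_ix_i^2+\tfrac14a_n|X|^2+\chi\,(e-e_K).$$
The Hessian of the last term in the directions of the orbits is $O(1/|X|)$, so $\hat f$ is $\eta$-Gaussian for large $K$. On the quotient by $\mathrm O(K+1)$, the induced weight is a constant multiple of $e^{-f}$ near $\Sigma$. The lift of $\Sigma$ is therefore $\hat f$-minimal. ∎

*Proof of Theorem 1.3.* Start from the unit circle and apply Proposition 2.2 (2) $m-1$ times, each time taking $\varepsilon^{-2}$ to be a power of $2$. We obtain an $f$-minimal $T^m$, where $f$ is $(\eta/2)$-Gaussian and all its coefficients are powers of $2$.

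Apply Lemma 5.1 to each coordinate with the largest coefficient, and repeat. After finitely many steps all coefficients equal $1$. We then have a hypersurface $\Sigma\subset\mathbb R^j$, diffeomorphic to $T^m$ times a product of spheres of dimension at least $N$. It is minimal for the potential $\frac12|X|^2+e$, with $\|e\|_{C^2}<\eta/2$. After a slow cutoff we may assume that $e$ has compact support.

Now let $\mathrm O(K+1)$ act on $\mathbb S^{j+K}\subset\mathbb R^j\times\mathbb R^{K+1}$, and put $X=\sqrt K\,x$. As in the proof of Theorem 1.2, the rescaled orbit space converges to $\mathbb R^j$ with weight $e^{-|X|^2/2}$. So, if we multiply the orbit volume by $\exp(-e)$, the weighted mean curvature of $\Sigma$ tends to zero smoothly as $K\to\infty$.

Add to $e$ the product of this mean curvature, of the signed distance from $\Sigma$, and of a fixed cutoff. For large $K$ we obtain a compactly supported function $\hat e$, with $\|\hat e\|_{C^2}<\eta/2$, such that $\Sigma$ is exactly minimal for the orbit volume multiplied by $\exp(-\hat e)$.

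The lift $\Sigma\times S^K$ has dimension $n=j+K-1$. It is minimal for $e^{2v}g_{\rm round}$, where
$$v=-\frac1n\,\hat e\big(\sqrt K\,x\big).$$
Finally, $\|v\|_{C^2}\le\frac{K+\sqrt K}{n}\,\|\hat e\|_{C^2}<\eta$. ∎

*Proof of Theorem 1.4.* Let $\prod_i\mathrm O(n_i+1)$ act on the unit sphere of $\prod_i\mathbb R^{n_i+1}$. The principal part of the orbit space is the positive orthant of $\mathbb S^{k-1}$, and the orbit volume is proportional to $\prod x_i^{n_i}$.

Let $n=\sum n_i$ and $c=(\sqrt{n_i/n})_i$. We use the coordinates
$$x=\frac{c+X/\sqrt n}{\sqrt{1+|X|^2/n}},\qquad X\in c^\perp\cong\mathbb R^{k-1}.$$
Since $\sum\sqrt{n_i}\,X_i=0$, the logarithm of the orbit volume is, up to a constant,
$$\sum_i n_i\log\Big(1+\frac{X_i}{\sqrt{n_i}}\Big)-\frac n2\log\Big(1+\frac{|X|^2}n\Big)=-|X|^2+O\big((\min_i n_i)^{-1/2}\big).$$
This holds smoothly on compact sets. Moreover, $n$ times the orbital metric converges to the Euclidean one.

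For $f=|X|^2$, the sphere of radius $\sqrt{(k-2)/2}$ is $f$-minimal, with $J=\Delta+4$. The eigenvalues of $-\Delta$ on this sphere are $2l(l+k-3)/(k-2)$ for $l\ge0$. They equal $0$ and $2$ for $l=0,1$, and exceed $4$ for $l\ge2$. So $J$ has no kernel, and Lemma 2.1 applies as soon as $\min n_i$ is large enough in terms of $k$. The lift of the resulting sphere is an embedded minimal $S^{n_1}\times\dots\times S^{n_k}\times S^{k-2}$. ∎

**Remark 5.2.** One would like to take $v=0$ in Theorem 1.3 by using the implicit function theorem at each application of Lemma 5.1. Each application breaks the rotational symmetry created by the previous ones, so this would require nondegeneracy for variations that are not rotationally invariant. Here a resonance appears in the limit $K\to\infty$. Translation in $x_n$ has Jacobi eigenvalue $-a_n$, while the quadratic harmonics of the new sphere have Laplace eigenvalue tending to $a_n$. We have not been able to show that finite $K$ removes this degeneracy at every step.
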